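# Global Ground State of Atom-Molecule Bose-Einstein Condensates in a Double-Well Potential: Single Threshold, First-Order Localization, and the Condition for Reentrance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atom-molecule conversion can drive a condensate into one well of a symmetric double well. This effect has so far been located by linear stability analysis and numerical solution. We study the global energy minimum of the classical four-mode model analytically. If the interactions satisfy $U_{ab}^2\le U_aU_b$, we prove that the ground state is symmetric below a single conversion strength and localized above it, for any tunneling amplitudes, detuning and particle number. The condition is sharp: when it fails and the symmetric energy is convex, reentrance occurs for suitable parameters. For $-\sqrt{U_aU_b}<U_{ab}\le0$ and large particle number, localization is of first order and precedes the dynamical instability by a finite relative margin. In an explicit region of stronger atom-molecule attraction, linear stability instead gives the exact phase diagram, and all transitions are continuous.

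## I. Introduction

Two weakly linked Bose-Einstein condensates (BECs) form a Josephson junction, in which tunneling competes with interactions [1,2]. Coherent conversion between atoms and molecules, now observed in condensates [3], adds a third energy scale. The conversion energy grows as the $3/2$ power of the density, and Timmermans *et al.* noted that it can bind a repulsive gas into a droplet [4].

Motohashi and Nikuni [5] combined these ingredients in a four-mode model. They derived the condition for dynamical instability of the symmetric state. In a numerical example, a localized state of lower energy bifurcates at that instability. From the shape of the stability boundary, they also proposed a reentrant sequence of localized, symmetric and localized ground states.

Related work includes exact diagonalization for small particle numbers [6], and a model with a single molecular mode, which has a second-order transition [7]. For the uniform gas, Chen, Zheng and Liao [8] found phase separation, with a second instability line when the atom-molecule repulsion exceeds the geometric mean of the intraspecies repulsions. Symmetry-breaking bifurcations of solitons, including subcritical ones, are known in optical couplers with quadratic nonlinearity [9].

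Linear stability is a local test. It cannot exclude a distant state of lower energy, so it does not decide where the ground state changes, how often, or with what order. Here we address these questions in the model of Ref. [5], keeping all three interactions.

The main result is that a mixture with $U_{ab}^2\le U_aU_b$ has exactly one localization threshold, and that this inequality marks the boundary of reentrance. We also show that the threshold can lie strictly below the instability of Ref. [5]. This happens for the parameters of that work when $U_{ab}=0$. For the two attractive examples discussed there, we prove that linear stability does give the true ground state.

Section II introduces the model and an exact formula for the energy difference from the symmetric state. Section III contains the four theorems, and Sec. IV summarizes them. Two longer calculations are placed in the appendices.

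## II. Model and Approximations

### A. Four-mode energy

Let $n_i$ and $m_i=y_i^2$, with $y_i\ge0$, be the numbers of atoms and molecules in well $i=L,R$. Brackets $\langle\cdot\rangle$ denote the average over the two wells. We write $\bar n=\langle n_i\rangle$ and $\bar m=\langle m_i\rangle$, and fix

$$\bar n+2\bar m=\nu\equiv N/2 .$$

The classical Hamiltonian of Ref. [5] is lowest when all relative phases vanish. Its value per well is then

$$\varepsilon=-J_a\sqrt{n_Ln_R}-J_by_Ly_R+\Delta\bar m+\tfrac12\langle Q(n_i,m_i)\rangle-2g\langle n_iy_i\rangle, \tag{1}$$

where

$$Q(n,m)=U_an^2+U_bm^2-2Wnm,\qquad W\equiv-U_{ab}.$$

Here $J_a,J_b>0$ are the interwell tunneling amplitudes, $g>0$ is the conversion strength, $\Delta$ is the detuning, and $U_a,U_b\ge0$. A *ground state* is a global minimizer of (1). It is *localized* if it is not invariant under $L\leftrightarrow R$.

We call the mixture *stable* if $W^2\le U_aU_b$, that is, if $Q\ge0$. Throughout we assume

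$$K\equiv Q(-2,1)=4U_a+U_b+4W\ge0 .$$

This holds for all stable mixtures and for all $U_{ab}\le0$.

The examples use the *reference parameters* of Ref. [5]:

$$J_a=1,\quad J_b=\tfrac12,\quad U_a=0.03,\quad U_b=0.015,\quad N=2000 .$$

### B. Symmetric state and its linear stability

Let $f(m)$ be the energy (1) for $m_L=m_R=m$ and $n_L=n_R=n=\nu-2m$. Then

$$f'(m)=Km-C-\gamma(n-4m),$$

$$\gamma=g/\sqrt m,\qquad C=(2U_a+W)\nu-\Delta-2J_a+J_b .$$

The function $f$ is strictly convex and $f'(0^+)=-\infty$. It therefore has a unique minimizer, with $m>0$. From now on, $n$, $m=y^2$ and $\varepsilon_s=f(m)$ refer to this *symmetric state*.

The value of $m$ lies between a minimizer of $f$ at $g=0$ and $\nu/6$, and it tends to $\nu/6$ as $g\to\infty$. When $n>0$,

$$Km-C=\gamma(n-4m),\qquad\text{that is,}\qquad m=\frac{C+\gamma\nu}{K+6\gamma}. \tag{2}$$

For $n>0$ we define

$$U=U_a+\frac{J_a}{n},\qquad \mathcal D=U\left(U_b+\frac{J_b}{m}+\frac{\gamma n}{2m}\right)-(\gamma+W)^2 . \tag{3}$$

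The dynamical instability condition of Ref. [5] is $\mathcal D<0$. Since $\gamma\to\infty$ and $n/m\to4$, it holds for all sufficiently large $g$.

### C. Exact energy difference

Assume $n>0$. For an arbitrary state, write $n_{L,R}=\bar n\pm D$ and $y_{L,R}=Y\pm V$, and put

$$x=\bar m-m,\quad \eta=Y-y,\quad s=Y+y,\quad \xi=\bar n-\sqrt{\bar n^2-D^2}.$$

Then $\bar n=n-2x$ and $V^2=x-s\eta$.

In $\varepsilon-\varepsilon_s$, the terms linear in $n_i-n$ and $m_i-m$ add up to $f'(m)x=0$. The exact remainders are as follows.

- Tunneling leaves $J_a\xi+2J_bV^2$.
- The interactions leave $\tfrac12Kx^2+\tfrac12Q(D,2YV)$.
- Conversion leaves $\langle-2g(n_i-n)(y_i-y)+\gamma n(y_i-y)^2\rangle$.

Their sum is

$$\begin{aligned}\varepsilon-\varepsilon_s={}&J_a\xi+\tfrac12U_aD^2-2(g+WY)DV+(2J_b+\gamma n+2U_bY^2)V^2\\&+\tfrac12Kx^2+4gx\eta+\gamma n\eta^2 .\end{aligned} \tag{4}$$

The relation $D^2=2\bar n\xi-\xi^2$ can be written as $2n\xi=D^2+(\xi+2x)^2-4x^2$. We insert this and complete the square in $D$. The coefficient of $V^2$ becomes $2m\mathcal D/U-2\Lambda\eta$, where

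$$\Lambda=\frac{2gW}{U}+\omega s,\qquad \omega=\frac{W^2}{U}-U_b .$$

Using $V^2=x-s\eta$ in the $\Lambda$ term, we obtain the identity

$$\varepsilon-\varepsilon_s=\frac{2m\mathcal D}{U}V^2+\frac U2\left[D-\frac{2(g+WY)V}{U}\right]^2+\frac{J_a}{2n}(\xi+2x)^2+R_s(x,\eta), \tag{5}$$

with

$$R_s(x,\eta)=\tfrac12K'x^2+2(2g-\Lambda)x\eta+(\gamma n+2\Lambda s)\eta^2,\qquad K'=K-\frac{4J_a}{n}. \tag{6}$$

In the local coordinates $(x,D,V)$, the quadratic part of (5) is $\tfrac12f''(m)x^2$ plus the first two terms with $Y=y$. The symmetric state is thus a nondegenerate local minimum if $\mathcal D>0$, and is not a local minimum if $\mathcal D<0$.

## III. Particle-Localized Ground States

### A. A single localization threshold

**Theorem 1.** *For a stable mixture, and any $J_a,J_b,\Delta,N$, there is a number $g_c$ with $\sqrt{2J_aJ_b/N}\le g_c<\infty$ such that:*

1. *For $g<g_c$, the symmetric state is the only ground state.*
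2. *For $g>g_c$, every ground state is localized, with atoms and molecules in excess in the same well.*

The proof rests on the following lemma, proved in Appendix A. It says that a localized ground state always gains more conversion energy than the symmetric state, although their molecular fractions differ.

**Lemma.** *In a stable mixture, every localized ground state satisfies*

$$\langle n_iy_i\rangle>ny . \tag{7}$$

*Both species are in excess in the same well, and such a state exists only if $g^2>J_aJ_b/\nu$.*

*Proof of Theorem 1.* Put $F(g)=\min\varepsilon-\varepsilon_s$. This function is continuous and nonpositive. Because the symmetric minimizer is unique, $d\varepsilon_s/dg=-2ny$.

Suppose that a localized ground state exists at $g_1$. Using it as a trial state for $g>g_1$ gives

$$F(g)\le F(g_1)-2(g-g_1)\big[\langle n_iy_i\rangle-ny\big]+o(g-g_1). \tag{8}$$

By (7), $F$ is negative immediately to the right of $g_1$. Wherever $F<0$, the ground state is localized and (8) applies again. Hence $F$ decreases on every interval where it is negative, and it cannot return to zero.

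Let $g_c$ be the infimum of the values of $g$ with a localized ground state. It is finite because $\mathcal D<0$ for large $g$. The lower bound follows from the Lemma. ∎

### B. First-order transition before the dynamical instability

Suppose that $n>0$ and $\mathcal D>0$ at $g_c$. By the implicit function theorem, the symmetric state is then the only stationary state in a fixed neighborhood, for $g$ near $g_c$. The localized ground states stay outside this neighborhood as $g\downarrow g_c$, and they accumulate at a localized ground state at $g_c$.

The population imbalance therefore jumps at $g_c$. By (7) and (8), the slope of the ground-state energy jumps as well. We call such a transition *first order*.

**Theorem 2.** *Fix $J_a,J_b,\Delta$ and interactions with $-\sqrt{U_aU_b}<U_{ab}\le0$. Let $g_{\rm lin}$ be the smallest zero of $\mathcal D$. There are $N_0$ and $\vartheta<1$ such that, for all $N\ge N_0$,*

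$$g_c\le\vartheta\,g_{\rm lin},$$

*and the transition is of first order.*

The proof is in Appendix B. It shows that the form $R_{2y}$ in (5) is indefinite at the instability point when $N\to\infty$. Between $g_c$ and $g_{\rm lin}$, the symmetric state is only metastable.

The effect is already present for the reference parameters with $\Delta=3$ and $U_{ab}=0$. Equation (2) gives

$$m=\frac{55.5+1000\gamma}{0.135+6\gamma}.$$

Since $\gamma$ determines $m$, and hence $g$, it increases monotonically with $g$. At $\gamma=0.0435$ we have $m=250$, $n=500$ and $g=0.0435\sqrt{250}\simeq0.688$. Substitution in (1) gives

$$2\varepsilon_s=-13062.5,\qquad 2\varepsilon<-13115\quad\text{for }(n_L,n_R,m_L,m_R)=(850,\,25,\,562.5,\,0).$$

Thus $g_c<0.0435\sqrt{250}$.

On the other hand, for $0<\gamma\le0.0435$ we have $U\ge0.032$ and $m<412$. The ratio $n/2m=(24+4000\gamma)/(111+2000\gamma)$ is concave in $\gamma$, positive at $0$, and equal to $1$ at $0.0435$. It is therefore at least $\gamma/0.0435$, and

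$$\mathcal D\ge0.032\times0.0162-0.0435\times0.0115>0 .$$

The symmetric state is linearly stable on this whole interval, so the transition is of first order.

### C. When the stability condition is exact

**Theorem 3.** *Suppose that the symmetric state satisfies*

$$Wn>\max(2J_a,J_b),\qquad U_bU\le W^2\le U^2 . \tag{9}$$

*If $\mathcal D\ge0$, it is the only ground state. If $\mathcal D<0$, every ground state is localized. On an interval of $g$ where (9) holds, the ground state is continuous at every transition.*

*Proof.* The case $\mathcal D<0$ was settled in Sec. II C. Let $\mathcal D\ge0$. Conditions (9) give

$$0\le\omega\le U,\qquad \Lambda\ge0,\qquad K'=4U+U_b+4W-8J_a/n\ge4U .$$

If $\gamma\ge Un/2m$, then (3) and (9) would give $\mathcal D\le U(J_b-Wn)/m<0$. Hence $\gamma<Un/2m$, and so

$$8g^2=8\gamma^2m<K'\gamma n .$$

The form $R_s$ is positive definite when $2(2g-\Lambda)^2<K'(\gamma n+2\Lambda s)$. We check this for every $s>0$.

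- If $\Lambda\le2g$, the left side is at most $8g^2<K'\gamma n$.
- If $\Lambda>2g$, then $\Lambda-2g\le\omega s$ because $W\le U$. The left side is at most $2\Lambda\omega s\le2K'\Lambda s$.

All four terms of (5) are therefore nonnegative. Their sum vanishes only if $x=\eta=0$, which forces $V=0$ and then $D=0$.

At a transition, $\mathcal D=0$, so the symmetric state is the only ground state there. By compactness, the ground states at nearby $g$ converge to it. ∎

For the reference parameters, (9) holds for **all** $g$ when

$$-0.03\le U_{ab}\le-0.023,\qquad \Delta\ge3 . \tag{10}$$

Indeed, $\nu-2C/K=(18+2000W+2\Delta)/(0.135+4W)>308$ in this range, so $n>308$ for all $g$. Then $Wn>7$, $W<U$, and $U_bU<5\times10^{-4}<W^2$.

The range (10) contains the main example of Ref. [5], with $U_{ab}=-0.023$ and $\Delta=3$. The transition found there is thus a continuous transition of the true ground state.

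### D. Reentrant transition

**Theorem 4.** *Fix $N$ and interactions with $K>0$. The following are equivalent:*

1. *For some $J_a,J_b,\Delta$, the ground state is localized at small $g$, symmetric at some intermediate $g$, and localized at large $g$.*
2. *$U_{ab}^2>U_aU_b$.*

*Proof.* Theorem 1 shows that the first statement implies the second. Conversely, let $W^2>U_aU_b$. Localization at large $g$ always holds, so we need only the other two regimes. We use $C$ as a free parameter in place of $\Delta$.

Put $U_*=U_a+J_a/\nu$ and $\omega_*=W^2/U_*-U_b$. Insert $\xi\ge D^2/2\nu$ in (4), complete the square in $D$, and use $Y^2\le\nu/2$. This shows that the symmetric state is the only ground state if $\omega_*>0$ and

$$8g^2<K\gamma n,\qquad \frac{2g^2+4g|W|\sqrt\nu}{U_*}+\omega_*\nu<\gamma n . \tag{11}$$

Choose $U_0>U_a$ with $U_0U_b<W^2$, and first take $C=0$. For small $m$, Eq. (2) gives $\gamma n\sim Km$ and $g=O(m^{3/2})$. We can therefore fix $g=g_1$ so that

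$$8g^2<K\gamma n,\qquad \frac{2g^2+4g|W|\sqrt\nu}{U_0}<\frac{\gamma n}{2}.$$

Next choose $U_*\ge U_0$ with $0<\omega_*<\gamma n/2\nu$. This fixes $J_a>0$. The inequalities (11) now hold at $g_1$. They persist for all sufficiently small $C>0$ and every $J_b>0$.

For such $C$, the limit $g\to0$ gives $m\to C/K$ and

$$\mathcal D\to\left(U_a+\frac{J_a}{\nu-2C/K}\right)\left(U_b+\frac{KJ_b}{C}\right)-W^2 .$$

When $C$ and $J_b/C$ tend to zero, this tends to $-U_*\omega_*<0$. For suitable $C$ and $J_b$, the ground state is therefore localized at small $g$. ∎

For the reference parameters, Theorem 1 excludes reentrance for $|U_{ab}|\le0.0212$, however large the detuning is.

By contrast, take $U_{ab}=-0.025$ and $\Delta=50$, the case proposed in Ref. [5]. Here $m=(33.5+1000\gamma)/(0.235+6\gamma)$, and (3) gives

$$\mathcal D<-4\times10^{-5}\quad(\gamma\to0),\qquad \mathcal D>10^{-4}\quad(\gamma=0.01).$$

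Also $\mathcal D<0$ for large $g$. These parameters lie in the range (10), so Theorem 3 proves that the true ground state is reentrant.

## IV. Summary

We have studied the global minimum of the classical four-mode energy. A stable mixture has exactly one localization threshold. For $K>0$, reentrance is possible precisely when $U_{ab}^2>U_aU_b$.

The relation between this threshold and the dynamical instability depends on the interactions. For $-\sqrt{U_aU_b}<U_{ab}\le0$ and large $N$, a first-order transition comes first. Under conditions (9), the instability is the exact phase boundary. Both behaviors occur for the parameters of Ref. [5] as $U_{ab}$ is varied.

These results concern the mean-field model. We have not obtained $g_c$ in closed form in the first-order regime, nor classified the order of the transition for all remaining parameters.

## Appendix A: Proof of the Lemma

### 1. Stationarity conditions

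Write the localized ground state as

$$n_{L,R}=\bar n(1\pm d),\qquad y_{L,R}=\sqrt{\bar m}\,(c\pm\sigma),\qquad c=\cos\theta,\quad\sigma=\sin\theta,$$

with $|d|\le1$ and $|\theta|\le\pi/4$. Define

$$e=2c\sigma,\quad\rho_a=\sqrt{1-d^2},\quad\rho_b=c^2-\sigma^2,\quad\tau=c+d\sigma,\quad u=2g\bar n\sqrt{\bar m}.$$

Then $m_{L,R}=\bar m(1\pm e)$, $\langle n_iy_i\rangle=\bar n\sqrt{\bar m}\,\tau$, and

$$\varepsilon=f(\bar m)+J_a\bar n(1-\rho_a)+J_b\bar m(1-\rho_b)+\tfrac12Q(\bar nd,\bar me)-u(\tau-1). \tag{A1}$$

We have $\varepsilon\le\varepsilon_s\le f(\bar m)$ and $Q\ge0$, and the two tunneling terms in (A1) have a positive sum. Hence $u>0$ and $\tau>1$, so $d\sigma>0$. Both species thus favor the same well, and we take $d,\sigma>0$.

The tunneling terms are at least $J_a\bar nd^2/2+2J_b\bar m\sigma^2\ge2d\sigma\sqrt{J_aJ_b\bar n\bar m}$, while $\tau-1<d\sigma$. This gives $g^2\bar n>J_aJ_b$, and hence the stated bound on $g$.

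It remains to prove (7). As $d\to1$, $\partial_d\varepsilon\to+\infty$, so $d<1$. At $\theta=\pi/4$ we then have $\partial_\theta\varepsilon>0$, so $\theta<\pi/4$. The state is therefore an interior stationary point. Introduce

$$\alpha=\frac{U_a\bar n^2d^2}{u},\qquad\beta=\frac{U_b\bar m^2e^2}{u},\qquad w=\frac{W\bar n\bar m\,de}{u},$$

$$a=\frac{J_a\bar n}{u}\Big(\frac1{\rho_a}-1\Big),\qquad b=\frac{J_b\bar m}{u}\Big(\frac1{\rho_b}-1\Big),$$

$$p=d\sigma,\qquad k=\frac{c\sigma(cd-\sigma)}{\rho_b},\qquad H=\frac{c-d\sigma}{\rho_b}=\tau-2k .$$

Here $a,b>0$, $w^2\le\alpha\beta$, and $H\tau=(c^2-d^2\sigma^2)/(c^2-\sigma^2)>1$.

Stationarity in $d$ and $\theta$ gives

$$A\equiv\alpha-w=p-(1+\rho_a)a,\qquad B\equiv\beta-w=k-2c^2b,\qquad q\equiv A+B\ge0 . \tag{A2}$$

Stationarity in $\bar m$, with $\bar n=\nu-2\bar m$ and with $\bar nd$ and $\bar me$ held fixed, gives

$$K\bar m-C=\frac{g\bar n}{\sqrt{\bar m}}(H+2b)-4g\sqrt{\bar m}\,(c+a). \tag{A3}$$

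Write the symmetric state as $n=z\bar n$ and $y=\lambda\sqrt{\bar m}$. Suppose that (7) fails, so that

$$z\lambda\ge\tau>1 . \tag{A4}$$

Then $n>0$ and (2) holds. Put $\delta_a=z-1$ and $\delta_b=1-\lambda^2$. These have the same sign, because $\bar n\delta_a=2\bar m\delta_b$.

The quantity $P=K(\bar m-m)^2/u=Q(-\bar n\delta_a,\bar m\delta_b)/u$ has two expressions. By definition,

$$P=\frac{\alpha\delta_a^2}{d^2}+\frac{2w\delta_a\delta_b}{de}+\frac{\beta\delta_b^2}{e^2}\ge0 . \tag{A5}$$

Subtracting (2) from (A3) and multiplying by $(\bar m-m)/u$ gives

$$P=\frac{\delta_b}{2}\Big(H+2b-\frac z\lambda\Big)+\delta_a(\lambda-c-a). \tag{A6}$$

We derive a contradiction in each of three cases.

### 2. The case $z\le1$

Here $\lambda\ge\tau>1$, so $\delta_a,\delta_b<0$. Rewrite (A6) as

$$P=\frac{\delta_b}{2}\Big[H+2b-\frac1\lambda\Big]+\delta_a\Big[\frac{3\lambda-1/\lambda}{2}-c-a\Big].$$

The first bracket is positive because $H>1/\tau\ge1/\lambda$. From $q\ge0$ we get $a\le p+k$, and so

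$$c+a\le\frac{3\tau-H}{2}<\frac{3\lambda-1/\lambda}{2}.$$

The second bracket is positive too. Thus $P<0$, contradicting (A5).

### 3. The case $z>1$, $W\ge0$

Now $\lambda<1$, $\delta_a,\delta_b>0$ and $w\ge0$. Put $v=\max(-B,0)$ and $r=\sigma(cd-\sigma)$. Then $(1+c)(\tau-1)=p+r$ and $k=rc/\rho_b$, where $c/\rho_b>1$. If $r<0$, then $r\ge k\ge B$. For either sign of $r$, therefore,

$$(1+c)(\tau-1)\ge p-v . \tag{A7}$$

We first show that

$$\alpha(\tau-1)\ge d^2(1-c-a). \tag{A8}$$

If $r\ge0$, then $p\le cd^2$ and $\alpha\ge A\ge p-2a$. Hence

$$(1+c)\alpha(\tau-1)\ge\alpha p\ge p^2-2acd^2 .$$

If $r<0$, then $v=-B$, and $w^2\le\alpha\beta$ gives $\alpha(A-v)=\alpha q\ge A^2$. Also $c\sigma/\rho_b>\sigma/c>d$, so $w\ge v\ge-k\ge p-cd^2$. Using (A7) and $0\le p-A\le2a$, we obtain

$$(1+c)\alpha(\tau-1)\ge A^2+\alpha(p-A)=p^2-(p-A)(p-w)\ge p^2-2acd^2 .$$

In both cases (A8) follows, since $p^2=(1+c)(1-c)d^2$ and $2c\le1+c$.

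Next we show that

$$(\tau-1)\Big[1+\frac{\alpha}{d^2}+\frac{4w}{de}\Big]\ge2v . \tag{A9}$$

This is clear for $v=0$. If $v>0$, then $q\ge0$ gives $v\le A\le p-a$. By (A8),

$$(\tau-1)(1+\alpha/d^2)\ge p-a\ge v .$$

Moreover, $w^2\le\alpha\beta\le(w+p)(w-v)$ implies $w(p-v)\ge pv$. With $de=2cp$ and (A7), this gives

$$\frac{4w(\tau-1)}{de}\ge\frac{2v}{c(1+c)}\ge v .$$

Adding the last two inequalities proves (A9).

Since $2c^2>1$, we have $H+2b\le\tau-2B\le\tau+2v$. Also $z/\lambda>\tau$ and $\lambda\le1-\delta_b/2$. Equation (A6) therefore gives

$$P<\delta_bv+\delta_a(1-c-a)-\tfrac12\delta_a\delta_b .$$

By (A4), $\delta_a\ge\tau-\lambda\ge\tau-1+\delta_b/2$. Equations (A5) and (A8) then give

$$P\ge\delta_a(1-c-a)+\tfrac12\delta_a\delta_b\Big[\frac{\alpha}{d^2}+\frac{4w}{de}\Big].$$

Together these yield $\delta_a[1+\alpha/d^2+4w/de]<2v$. This contradicts (A9), because $\delta_a>\tau-1$.

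### 4. The case $z>1$, $W<0$

Now $A,B>0$. Hence $(1+\rho_a)a<p$ and $k>0$, and the latter means $cd>\sigma$.

Since $f'(m)=0$, we have $f(\bar m)-f(m)=u[P/2-1+\lambda+z\delta_b/(2\lambda)]$. The inequality $\varepsilon\le\varepsilon_s$ and (A1) give

$$P+q\le2(G-\rho_aa),\qquad G=\tau-\lambda-\frac{z\delta_b}{2\lambda}.$$

Evaluate $Q\ge0$ on the vector $(-\bar n\delta_a+t\bar nd,\ \bar m\delta_b+t\bar me)$, with $t=\sigma/(1+c)$:

$$P+2t\Big(\frac{B\delta_b}{e}-\frac{A\delta_a}{d}\Big)+t^2q\ge0 .$$

Eliminating $q$ and multiplying by $(1+c)/2$, we obtain

$$0\le cP+\sigma\Big(\frac{B\delta_b}{e}-\frac{A\delta_a}{d}\Big)+(1-c)(G-\rho_aa).$$

Insert (A2) and (A6). The terms in $b$ cancel, and $cH+k/c=1$. With $\Gamma=\sigma(1+\rho_a)/d-c$, the result is

$$0\le-\frac{\delta_b(z-\lambda)}{2\lambda}-\delta_a(1-\lambda)-(1-c)(z\lambda-\tau)+a\big[\delta_a\Gamma-(1-c)\rho_a\big]. \tag{A10}$$

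Put $cd/\sigma=1+\zeta$, with $\zeta>0$. Then

$$(\tau-1)\Gamma=(1-c)\frac{[1+(1+c)\zeta](\rho_a-\zeta)}{1+\zeta}\le(1-c)\rho_a .$$

We also have $a\Gamma\le1-c$. This is trivial for $\Gamma\le0$, and otherwise

$$a\Gamma<\frac{p\,\Gamma}{1+\rho_a}=\sigma^2-\frac{cd\sigma}{1+\rho_a}<\frac{\sigma^2}{2}\le1-c .$$

Since $\delta_a=(\tau-1)+(z-\tau)$ and $z>\tau$, the last term of (A10) is at most

$$(1-c)(z-\tau)=(1-c)(z\lambda-\tau)+(1-c)z(1-\lambda).$$

Finally, $z>\tau>1/c$ implies $(1-c)z<\delta_a$. The right side of (A10) is therefore negative, a contradiction. This proves (7). ∎

## Appendix B: Proof of Theorem 2

Rescale the populations by $N$, the coupling $g$ by $\sqrt N$, and the energy by $N^2$. This gives the same model with $N=1$ and parameters $J_a/N$, $J_b/N$, $\Delta/N$.

At $g=0$, the ratio $\rho=n/m$ tends to $(U_b+2W)/(2U_a+W)$ as $N\to\infty$. For large $N$ and all $g$, it therefore stays in a fixed compact subset of $(0,\infty)$. Put $\kappa=U_aU_b-W^2>0$. Then $\mathcal D$ is positive at small $g$ and negative at large $g$, so $g_{\rm lin}$ exists. By (3), the value of $\gamma$ at $g_{\rm lin}$ stays bounded and bounded away from zero.

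Any sequence $N\to\infty$ thus has a subsequence along which the symmetric state at $g_{\rm lin}$ converges. The limit is the symmetric state of the model with $J_a=J_b=\Delta=0$, and it has $\mathcal D=0$ and $n,m,\gamma>0$. We show that it is not a ground state of that model.

Write $U=U_a$, $h=2U+W$ and $L=\kappa-\gamma W$. The condition $\mathcal D=0$ and Eq. (2) become

$$U\gamma\rho=2(\gamma^2+\gamma W-L),\qquad U\rho(\gamma+h)=L+\gamma W+Wh+4\gamma U .$$

Eliminating $\rho$ gives

$$L(3\gamma+2h)=\gamma(2\gamma^2+3\gamma W+Wh), \tag{B1}$$

so $L>0$.

At $s=2y$ we have $\Lambda=-2yL/U$ and $\gamma n+2\Lambda s=2mZ/U$, where $Z=\gamma^2+\gamma W-5L$. Also $KU=h^2+\gamma W+L$. By (6), $R_{2y}$ takes negative values if

$$(h^2+\gamma W+L)Z<4(\gamma U+L)^2 . \tag{B2}$$

This is clear for $Z\le0$, so let $Z>0$. Equation (B1) gives

$$Z(3\gamma+2h)=\gamma(4\gamma U-7\gamma^2-10\gamma W-3Wh).$$

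It follows that $\gamma<U$ and $hZ<\gamma^2(2U-5W)$. In particular, $Z<\gamma^2$. Hence

$$h^2Z<\gamma^2(4U^2-8UW),\qquad(\gamma W+L)Z<\gamma^2UW+\gamma UL .$$

Adding these proves (B2).

The set where $R_{2y}<0$ is an open cone, invariant under $(x,\eta)\to(-x,-\eta)$. It therefore contains a direction with $x-2y\eta>0$. Take a small displacement in this direction, and set

$$V^2=x-s\eta>0,\qquad D=2(g+WY)V/U .$$

The first three terms of (5) vanish, and $\varepsilon-\varepsilon_s=R_s(x,\eta)<0$. Thus $F<0$ in the limiting model.

The rescaled function $F$ is jointly continuous in all parameters. It remains negative at a slightly smaller $g$ and for all large $N$ in the subsequence. Along that subsequence, Theorem 1 gives $\limsup g_c/g_{\rm lin}<1$.

The original sequence was arbitrary, so $\limsup_{N\to\infty}g_c/g_{\rm lin}<1$. In particular, $\mathcal D>0$ at $g_c$ for large $N$, and the transition is of first order by Sec. III B. ∎
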